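\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\bv}{\mathbf v}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Smooth and analytic equivalence of real analytic maps}
\author{Claude}
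\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a proper real analytic map of finite singularity type. We prove that
\emph{every analytic map $C^\infty$ equivalent to $f$ is $C^\omega$ equivalent to $f$ if and only if the sheaf of vector fields liftable over $f$ is coherent}.
In the coherent case, every smooth equivalence can be approximated by analytic ones. Otherwise the smooth class of $f$ contains continuum many analytic classes. The main tool is a Newton iteration on thin complex tubes, based on a version of Cartan's Theorem B with polynomial bounds.
\end{abstract}

\maketitle

\section{Introduction}

By the approximation theorem of H.~Whitney \cite{Whitney} and the embedding theorem of C.~B.~Morrey and H.~Grauert \cite{Grauert}, real analytic manifolds which are $C^\infty$ diffeomorphic are $C^\omega$ diffeomorphic. Singularity theory raises the same question for maps. For $r=\infty$ or $\omega$, a \emph{$C^r$ equivalence} from $f\colon M\to N$ to $g\colon M\to N$ is a pair $(\sigma,\tau)$ of $C^r$ diffeomorphisms of $M$ and $N$ with $g\circ\sigma=\tau\circ f$. When are two $C^\infty$ equivalent analytic maps $C^\omega$ equivalent?

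For germs, M.~Shiota showed that this is always so in the class of \emph{finite singularity type} \cite[Fact 1.7]{Shiota98}, though not in general \cite{Shiota10}; see D.~Kerner \cite{Kerner} for extensions. The complement of this class has infinite codimension \cite{Tougeron,Wall}. It contains all stable maps and, in every pair of dimensions, all members of generic finite-dimensional families.

The global problem is different. Shiota found the first counterexamples known to us (\cite[Fact 3.8]{Shiota98}, \cite[\S1]{Shiota10}). Bekka, Koike, Ohmoto, Shiota and Tanabe \cite{BKOST} proved that a proper $C^\infty$ stable analytic map with a Whitney umbrella or a swallowtail is not $C^\omega$ stable. In the positive direction, Fichou and Shiota \cite{FS} proved that smooth right equivalence of normal crossing functions implies analytic right equivalence; see also \cite{Shiota81}.

We identify the global obstruction for all proper maps of finite singularity type. Let $\cL_f$ be the sheaf of germs of analytic vector fields on $N$ which lift over $f$.

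\begin{theorem}\label{main}
Let $f\colon M\to N$ be a proper $C^\omega$ map of finite singularity type. The following are equivalent.
\begin{enumerate}
\item The sheaf $\cL_f$ is coherent.
\item Every $C^\infty$ equivalence from $f$ to a $C^\omega$ map $g$ can be approximated, in the Whitney $C^\infty$-topology, by $C^\omega$ equivalences from $f$ to $g$.
\item Every $C^\omega$ map which is $C^\infty$ equivalent to $f$ is $C^\omega$ equivalent to $f$.
\end{enumerate}
If they fail, then every neighborhood of $f$ contains continuum many $C^\omega$ maps which are $C^\infty$ equivalent to $f$ and pairwise $C^\omega$ inequivalent.
\end{theorem}

Neither stability nor finite determinacy is assumed, so the unstable locus may have positive dimension and carry moduli. Condition (1) is linear and local on $N$. Thus the theorem is a nonlinear form of Cartan's Theorem B together with its converse. For the linear problem of extending functions from an analytic set, a converse is due to Fernando and Ghiloni \cite{FG}.

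The difficulty in (1) $\Rightarrow$ (2) is that we have no normal forms, and no analytic path from $f$ to $g$ along which to integrate vector fields. Instead we construct exact holomorphic equivalences on thinner and thinner tubes. This uses J.~Moser's combination of Newton's method with analytic smoothing \cite{Moser}, H.~Cartan's induction over boxes, and Y.-T.~Siu's method for division with polynomial bounds \cite{Siu}. For the converse we take from \cite{BKOST} the idea of changing the analytic structure at a real value of a non-real critical point. Such a value may also be a real critical value, and the change need not be visible in any analytic closure. We detect it by the rate of decay of a flat function.

\section{Preliminaries}

\subsection{Liftable vector fields}\label{lift}
Let $M$ and $N$ be second countable $C^\omega$ manifolds without boundary, of dimensions $m,n\ge1$, and let $f\colon M\to N$ be a proper $C^\omega$ map. Holomorphic extensions are denoted by the same letters. We write $\cO$ and $\cE$ for the sheaves of analytic and smooth functions, and $\Theta$ for that of analytic vector fields. The \emph{critical set} $\Sigma$ consists of the points where $df$ is not surjective, so $\Sigma=M$ if $m<n$. It is the support of $\cT=f^*\Theta_N/df(\Theta_M)$. Put $S(y)=\Sigma\cap f^{-1}(y)$.

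\begin{definition}
(1) The map $f$ is of \emph{finite singularity type} if $\cT_x$ is a finite $\cO_{N,f(x)}$-module for all $x\in M$. Equivalently, each complexified germ of $f$ is finite on its critical set.

(2) A germ $\eta\in\Theta_{N,y}$ \emph{lifts at} $x\in f^{-1}(y)$ if $\eta\circ f\in df(\Theta_{M,x})$. The stalk $\cL_{f,y}$ consists of the germs which lift at every point of $f^{-1}(y)$, or equivalently of $S(y)$.
\end{definition}

From now on $f$ is of finite singularity type; then each $S(y)$ is finite. For $y_0\in N$, take real coordinates centered at $y_0$ and at the points of $S(y_0)$. Let $X_0$ be the disjoint union of small complex polydiscs about these points, and $Y_0$ a much smaller complex ball about $y_0$. The set $\Sigma_0$ of complex critical points in $X_0\cap f^{-1}(Y_0)$ is finite and proper over $Y_0$, and it contains all real critical points over $Y_0$. We call these data a \emph{local model} at $y_0$. On $Y_0$ we have the coherent sheaves
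\[
\cM=f_*\cT,\qquad \cH=\ker(\Theta\to\cM).
\]
For real $w$ we have $\cH_w\subset\cL_{f,w}\otimes\C$, with equality at $y_0$. Hence
\begin{equation}\label{crit}
\cL_f\text{ is coherent near }y_0\iff \cH_w=\cL_{f,w}\otimes\C\ \text{ for all real $w$ near }y_0 .
\end{equation}
Here are some typical cases.

\smallskip\noindent
-- \textbf{\emph{Injectivity on the critical set}}: Suppose that each complexified germ of $f$ at a point is injective on its critical set. Then the points of $\Sigma_0$ over real points are fixed by conjugation, so $\cL_f$ is coherent. This applies to all immersions. By the Mather--Gaffney criterion \cite{Wall}, it also applies to maps whose germs are finitely $\mathcal A$-determined, if $n\le2$ or $n\ge2m$. The condition is not necessary: for $x\mapsto(u,v)=(x^3,0)$, the fields $u\partial_u$, $v\partial_u$, $v\partial_v$ generate $\cL_f$ everywhere.

\smallskip\noindent
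-- \textbf{\emph{Non-analytic critical value set}}: The support of $\Theta_N/\cL_f$ is $f(\Sigma)$. If this set is not analytic, as for the Whitney umbrella and the swallowtail, then $\cL_f$ is not coherent.

\smallskip\noindent
-- \textbf{\emph{A hidden obstruction}}: The map $(x,y)\mapsto(u,v,w)=(x,y^3,xy)$ is a homeomorphism onto the algebraic surface $w^3=u^3v$. For small $v\ne0$, the point $(0,v,0)$ has one real and two non-real preimages. The values there of the fields in $\cL_f$ fill a plane, while those of the fields in $\cH$ lie on the $v$-axis. So $\cL_f$ is not coherent.

\smallskip
Theorem \ref{main} therefore has the following consequences. For (3) we use Shiota's theorem that $C^\omega$ equivalent Nash maps between compact Nash manifolds are Nash equivalent \cite{Shiota10}.

\begin{corollary}\label{cor}
Let $f$ be a proper $C^\omega$ map of finite singularity type.
\begin{enumerate}
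\item If $f$ is an immersion, with arbitrary self-tangencies, then every $C^\omega$ map $C^\infty$ equivalent to $f$ is $C^\omega$ equivalent to $f$.
\item If $f(\Sigma)$ is not an analytic set, then the $C^\infty$ class of $f$ contains continuum many $C^\omega$ classes.
\item If $f$ is a Nash map between compact Nash manifolds and $\cL_f$ is coherent, then every Nash map $C^\infty$ equivalent to $f$ is Nash equivalent to $f$.
\end{enumerate}
\end{corollary}

\subsection{Key facts on approximation}
``Close'' refers to the strong Whitney topology \cite[\S2.3]{FS}, in which one prescribes a $C^\infty$ neighborhood on each member of a locally finite family of compact sets. We use freely the theorems of Whitney and Grauert quoted above, and Cartan's Theorems A and B on real analytic and Stein manifolds \cite{Cartan}.

``Definable'' means globally subanalytic \cite{DM}. Definable sets are stable under first-order constructions and admit curve selection and definable choice. Definable functions of one variable have Puiseux expansions.

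\begin{theorem}[Malgrange {\cite[Chapter VI]{Malgrange}}]\label{malg}
On a $C^\omega$ manifold, $\cE$ is faithfully flat over $\cO$. If $A$ is an analytic matrix, a smooth vector $v$ has the form $Au$ with $u$ smooth if and only if it has this form formally at every point. In particular, these vectors form a closed subspace for the compact-open $C^\infty$-topology.
\end{theorem}

\begin{theorem}[Tognoli; see \cite{ABT} and {\cite[Theorem 2.5]{BKOST}}]\label{togn}
Let $\mathcal F$ be a coherent sheaf of sections of a $C^\omega$ vector bundle, and $u$ a global section of $\cE\mathcal F$. Fix a locally finite family of compact sets, and finitely many generators of $\mathcal F$ near each of them. Then $\mathcal F$ has a global section $u'$ such that, on each of these sets, $u'-u$ is a combination of the generators with coefficients as $C^\infty$ small as we prescribe.
\end{theorem}

The next result is Shiota's local theorem \cite[Fact 1.7]{Shiota98}; see also \cite{Kerner}. We include a proof because we need it for multi-germs.

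\begin{lemma}\label{artin}
Let $(\sigma,\tau)$ be a $C^\infty$ equivalence from $f$ to a $C^\omega$ map $g$. For $y\in N$ and $k\ge2$, there are analytic germs $\sigma_0$ at $S(y)$ and $\tau_0$ at $y$, having the same $(k-1)$-jets as $\sigma$ and $\tau$, such that $g\circ\sigma_0=\tau_0\circ f$.
\end{lemma}

\begin{proof}
Choose coordinates in which the $(k-1)$-jets of $\sigma$ and $\tau$ are identities. For $x\in S(y)$, let $\mathcal J\subset\cO_x$ be the ideal of $n\times n$ minors of $df$; it is zero if $m<n$. The algebra $B_x=\cO_x/\fm_x^k\mathcal J^2$ is finite over $\cO_y$. Take module generators $b_1=1,b_2,\dots$ of $B_x$, and finitely many $e_i\in\fm_x^k$ generating the image of $\fm_x^k$. In the completion of $B_x$ we can write $\sigma=\id+\sum(\hat u_i\circ f)e_i$ with $\hat u_i\in\hat\cO_y^{\,m}$. By the preparation theorem there are analytic germs $G_l(w,u)$ at $(y,\hat u(y))$ with
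\[
g\Bigl(z+\sum u_ie_i(z)\Bigr)\equiv\sum G_l(f(z),u)\,b_l(z)\mod\fm_x^k\mathcal J^2 .
\]
Consider the condition that $(G_1(w,u(w))-\tau_0(w),\,G_2(w,u(w)),\dots)$ be a combination of fixed generators of the relations among the $b_l$. Imposed for all $x\in S(y)$, this is a system of analytic equations whose unknowns depend on $w$ alone, and it has a formal solution. By Artin's theorem \cite{Artin} it has a convergent solution with the same $k$-jet. Thus $\sigma_1=\id+\sum(u_i\circ f)e_i$ satisfies $g\circ\sigma_1\equiv\tau_0\circ f$ modulo $\fm_x^k\mathcal J^2$.

The Jacobian ideal of $\tau_0\circ f$ is $\mathcal J$. Hence Tougeron's implicit function theorem \cite[Chapitre III, 3.2]{Tougeron} gives $v$, with components in $\fm_x^k\mathcal J$, such that $\tau_0\circ f\circ(\id+v)=g\circ\sigma_1$. Put $\sigma_0=\sigma_1\circ(\id+v)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

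The implication (2) $\Rightarrow$ (3) is trivial. We prove (1) $\Rightarrow$ (2) in \S\ref{suff}, and the last assertion, which gives (3) $\Rightarrow$ (1), in \S\ref{nec}.

\subsection{Non-real critical points}\label{nonreal}
Fix a local model at $y_0$. For $w\in Y_0$, let $\mu(w)$ be the least $r\ge0$ with the following property: every holomorphic vector field germ at $w$ which lifts at all $z\in\Sigma_0\cap f^{-1}(w)$ with $|\Im z|\le r$ belongs to $\cH_w$. For real $w$, we have $\mu(w)=0$ if and only if $\cH_w=\cL_{f,w}\otimes\C$.

We need an algebraic description of subsets of the fibers. For $x\in S(y_0)$ and $1\le j\le m$, there is a Weierstrass polynomial $P_{x,j}(w,z_j)$ such that $P_{x,j}(f(z),z_j)$ annihilates $\cT$ near $x$. We choose the model so that this holds on $X_0\cap f^{-1}(Y_0)$, and so that the common roots over $Y_0$ lie in a compact part of $X_0$. The algebra
\[
\cR=\bigoplus_{x\in S(y_0)}\cO_{Y_0}[z_1,\dots,z_m]/(P_{x,1},\dots,P_{x,m})
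\]
is a free $\cO_{Y_0}$-module, of rank $\nu$ say. By Weierstrass division, $\cM=\cR^n/\cK$ with $\cK$ coherent. Shrinking $Y_0$, we assume that $\cK$ is the image of a holomorphic matrix $B$. The map $\Theta=\cO^n\to\cM$ is induced by $\cO\to\cR$. The idempotents $\iota\in\cR_w$ correspond to the sets of common roots over $w$, and $\iota\eta\in\cK_w$ means that $\eta$ lifts at all points of $\Sigma_0\cap f^{-1}(w)$ in that set.

Let $(w,u,s)$ be coordinates on $Y_0\times\C^\nu\times\C$, and regard $u$ as an element of $\cR$. For an idempotent germ $\iota$ we have
\begin{equation}\label{idem}
u^2-su=(u-s\iota)\bigl(s(2\iota-1)+(u-s\iota)\bigr),\qquad(2\iota-1)^2=1 .
\end{equation}
The second factor is invertible where $s\neq0$ and $s^{-1}(2\iota-1)(u-s\iota)$ is small.

\begin{lemma}\label{mu}
\textup{(1)} If $\cL_f$ is coherent near $y_0$, then $\mu(w)\le C|\Im w|^{\theta_0}$ near $y_0$ for some $C,\theta_0>0$.

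\textup{(2)} Otherwise there is an analytic arc $\gamma$ in $N$ with $\gamma(0)=y_0$ and $\mu(\gamma(t))>0$ for $t>0$.
\end{lemma}

\begin{proof}
We first show that $\mu$ is definable near $y_0$. Let $I$ be the complex space $\{u^2=su\}$. At a point of $I$ with $s\ne0$, the idempotent $u/s$ extends to an idempotent germ $\iota$. By \eqref{idem}, $I$ is the smooth graph $u=s\iota(w)$ near that point, and it is flat over $Y_0$ there. Let $\mathcal N$ be the kernel of $\cO_I^n\to\cM\otimes\cO_I$, $\eta\mapsto u\eta$. Then $\{\eta:\iota\eta\in\cK_w\}=\cH_w$ if and only if the point lies outside the analytic set $I'=\operatorname{supp}(\mathcal N/\cH\cO_I)$. Hence $\mu(w)\le r$ if and only if there is $(w,u,s)\in I\setminus I'$, with $s\ne0$ and $|u|+|s|\le1$, such that $u(z)=0$ for all $z\in\Sigma_0\cap f^{-1}(w)$ with $|\Im z|>r$. This condition is definable. Now (2) follows from \eqref{crit} and curve selection.

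Let $w$ be real with $\mu(w)=0$. Near $w$, the sheaf $\cM$ is a direct sum indexed by $\Sigma_0\cap f^{-1}(w)$. The kernel of the map from $\Theta$ to the summands indexed by real points is coherent and has the stalk $\cH_w$ at $w$. So it equals $\cH$ near $w$, and therefore $\mu(w')\to0$ as $w'\to w$. In case (1), it follows that the supremum of $\mu$ over $\{|\Im w|\le\eps\}$, within a small compact ball about $y_0$, tends to $0$ with $\eps$. It is definable, hence bounded by $C\eps^{\theta_0}$.
\end{proof}

\subsection{Quantitative version of Cartan's Theorem B}
Let $Z$ be a Stein manifold with a K\"ahler metric, and $K\subset Z$ a compact set. Consider an increasing family of Stein open sets $\Omega_t\subset K$ such that $\operatorname{dist}(\Omega_{t-d},Z\setminus\Omega_t)\ge d/C$ for $0<d<t\le1/2$. We write $|\cdot|_k$ for the $C^k$ norm, and $|\cdot|$ for the supremum norm, on the domain where an object is given. The letter $c$ denotes exponents which may increase from line to line. Constant factors are absorbed in powers of $d$. The following lemma is a variant of Siu's theorem \cite{Siu}.

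\begin{lemma}\label{B}
Let $A$ be a holomorphic matrix on $Z$ and let $k\ge0$. There is $c$, depending only on $Z,K,C,A,k$, with the following properties.
\begin{enumerate}
\item A smooth $\db$-closed $(0,l)$-form $\omega$ on $\Omega_t$, $l\ge1$, equals $\db b$ on $\Omega_{t-d}$, where $|b|_k\le d^{-c}|\omega|_c$. The same $b$ serves for all $k$.
\item If $v$ is a smooth vector on $\Omega_t$ which is locally of the form $Au$ with $u$ smooth, then there is a holomorphic vector $a$ on $\Omega_{t-d}$ with
\[
|a|\le d^{-c}|v|_c,\qquad|Aa-v|\le d^{-c}|\db v|_c .
\]
If $v$ is holomorphic, we obtain $Aa=v$ and $|a|\le d^{-c}|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the solution of minimal $L^2$ norm. H\"ormander's estimate (\cite{Hormander}, \cite[Chapter VIII, \S6]{Demailly}) bounds it uniformly for all Stein open subsets of $K$. It satisfies the elliptic system $\db b=\omega$, $\db^*b=0$, so interior estimates give the assertion.

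(2) On a Stein neighborhood of $K$, choose matrices $A_0=A,A_1,\dots,A_{\dim Z+1}$ with $\ker A_j=\operatorname{im}A_{j+1}$ as sheaves. Real analytic germs are flat over holomorphic germs. So by Theorem \ref{malg} these equalities persist for smooth forms, and the images on global smooth forms are closed. A cut-off function and the open mapping theorem now give the following. For each $k$ there is $c$ such that a form $\omega$ in the image of $A_j$ on $\Omega_t$ equals $A_ju$ on $\Omega_{t-d}$, with $|u|_k\le d^{-c}|\omega|_c$. We call such a choice \emph{controlled}. A fixed finite succession of controlled choices is controlled.

We claim that a $\db$-closed $(0,l)$-form $\omega$ in the image of $A_j$, where $l\ge\max(j,1)$, equals $\db A_jb$ with $b$ controlled by $\omega$. This is trivial for $l>\dim Z$, and we use descending induction on $l$. Write $\omega=A_ju$. Then $\db u$ is closed and lies in the image of $A_{j+1}$, so $\db u=\db A_{j+1}b'$. By (1), $u-A_{j+1}b'=\db b$. Hence $\omega=\db A_jb$.

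By the claim, $\db v=\db Ab$ with $b$ controlled by $\db v$. Write the holomorphic vector $v-Ab$ as $Au$, with $u$ controlled by $v$. The claim gives $\db u=\db A_1b'$, and we put $a=u-A_1b'$. The last assertion follows from Cauchy's inequalities.
\end{proof}

Until the end of \S\ref{suff} we assume that $\cL_f$ is coherent. Embed $M\subset\R^p$ and $N\subset\R^q$ as closed submanifolds. Replacing $M$ by the graph of $f$, we assume that $f$ is the restriction of a linear projection. Put $J=\det(df\,df^*)$, using the induced metrics. The zero set of this analytic function on $M$ is $\Sigma$, and its holomorphic extension vanishes at all complex critical points.

A \emph{box} $Q\subset\R^q$ is a product of compact intervals, possibly points. Let $Q(\eps)$ be its open $\eps$-neighborhood in $\C^q=\R^{2q}$ for the maximum norm. Fix a box $Q^*$. By Theorems A and B, there are finitely many analytic vector fields $\eta_i$ on $N$ and $\xi_i,\zeta_j$ on $M$ with
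\[
df(\xi_i)=\eta_i\circ f,\qquad df(\zeta_j)=0,
\]
such that the $\eta_i$ generate $\cL_f$ near $N\cap Q^*$ and the $\zeta_j$ generate $\ker df$ near $f^{-1}(Q^*)$.

For a box $Q\subset Q^*$, $0\le\lambda\le1$ and small $\eps>0$, define subsets of the complexifications by
\[
V(\eps)=N_\C\cap Q(\eps),\qquad
U(\eps)=\{z\in M_\C: f(z)\in V(\eps),\ |\Im z|<\eps^\theta,\ |J(z)|<\lambda+\eps\}.
\]
Let $D(\eps)=D(Q,\lambda,\eps)$ be their disjoint union. For small $\rho$, the parts of $N_\C$ and $M_\C$ in the convex sets $Q^*(\rho)$ and $\{f\in Q^*(\rho),\,|\Im z|<\rho\}$ are closed submanifolds, hence Stein. Inside them, $D(\eps)$ is defined by plurisubharmonic Lipschitz functions. So Lemma \ref{B} applies to this family, uniformly in $Q$ and $\lambda$.

The exponent $\theta\in(0,1)$ is chosen as follows. Take finitely many local models in which the $\eta_i$ generate $\cH$ and the inequality of Lemma \ref{mu}(1) holds, such that the concentric halves of the balls $Y_0$ cover $N\cap Q^*$. Let $\theta$ be any number smaller than all their exponents $\theta_0$. Then, for small $\eps$, the following holds in each model:
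\begin{equation}\label{star}
\parbox{0.82\textwidth}{a vector field germ at $w\in V(\eps)$ which lifts at all points of $\Sigma_0\cap U(\eps)\cap f^{-1}(w)$ is a combination of the $\eta_i$.}
\end{equation}

A holomorphic object is \emph{real} if it commutes with conjugation. A \emph{coefficient} on $D(\eps)$ is a system $a=(a_i,b_j)$ of real holomorphic functions, with $a_i$ on $V(\eps)$ and $b_j$ on $U(\eps)$. It defines the pair of vector fields
\[
\bv(a)=\Bigl(\sum(a_i\circ f)\xi_i+\sum b_j\zeta_j,\ \sum a_i\eta_i\Bigr).
\]
Below, $0<d<\eps$, and $\eps$ is small. Neither $c$ nor the bound on $\eps$ depends on $Q$ or $\lambda$.

\begin{lemma}\label{linear}
Let $\xi$ and $\eta$ be real holomorphic vector fields on $U(\eps)$ and $V(\eps)$, and put $e=df(\xi)-\eta\circ f$. There is a coefficient $a$ on $D(\eps-d)$ with
\[
|a|\le d^{-c}|(\xi,\eta)|,\qquad|(\xi,\eta)-\bv(a)|\le d^{-c}|e| .
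\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $w_0\in V(\eps-d/4)$. On a ball of radius $d^c$ about $w_0$, we find a holomorphic field $\eta'$ such that $|\eta'|\le d^{-c}|e|$ and $\eta-\eta'$ is a section of $\cH$.

Work in a model whose half ball contains $w_0$. Start with the closed discs of radius $d^3$ about the roots of $P_{x,j}(w_0,\cdot)$, and repeatedly replace two intersecting discs by the smallest disc containing both. We get disjoint discs of radius at most $d^2$, whose boundaries are at distance at least $d^3$ from the roots. For $w$ in a ball $B_0\subset V(\eps-d/8)$ of radius $d^c$ about $w_0$, the roots stay in these discs, and $|P_{x,j}|$ is bounded below by a power of $d$ on the boundaries.

Call a product $\Delta$ of such discs, for one $x$ and $j=1,\dots,m$, \emph{selected} if it meets $U(\eps-d/8)$. Its closure then lies in $U(\eps)$. Let $\varphi$ be holomorphic on $U(\eps)$. The section of $\cR$ over $B_0$ which equals $\varphi$ on a selected $\Delta$, and $0$ on the other products, is given by Hermite's formula
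\[
\frac1{(2\pi i)^m}\int_{\partial_0\Delta}\varphi(z')\prod_{j=1}^m\frac{P_{x,j}(w,z'_j)-P_{x,j}(w,z_j)}{P_{x,j}(w,z'_j)\,(z'_j-z_j)}\,dz' ,
\]
where $\partial_0\Delta$ is the distinguished boundary. Sum over the selected products, with $\varphi=1$ and with $\varphi=-e$. We obtain an idempotent $\iota\in\cR(B_0)$ and a section $r\in\cR(B_0)^n$ such that
\[
|\iota|\le d^{-c},\qquad|r|\le d^{-c}|e|,\qquad\iota\eta-r\in\cK .
\]

On $Y_0\times\C^{\nu+1}$ consider the matrix
\[
A(\eta',v,v')=u\eta'+Bv+(u^2-su)v'\qquad(\eta'\in\cO^n,\ v'\in\cR^n),
\]
which does not depend on $w_0$, $d$ or $\iota$. Choose a power $s_0$ of $d$ with $|s_0\iota|\le1$. By \eqref{idem} and Cauchy's inequalities, $u-s\iota$ is a multiple of $u^2-su$ on a ball of radius $d^c$ about $(w_0,s_0\iota(w_0),s_0)$. On this ball,
\[
sr=u\eta-(u-s\iota)\eta-s(\iota\eta-r)
\]
is therefore locally in the image of $A$. Lemma \ref{B}(2) solves $A(\eta',v,v')=sr$ on the half ball with $|\eta'|\le d^{-c}|e|$. Substitute $u=s_0\iota(w)$ and $s=s_0$, which is possible for $|w-w_0|\le d^c$ with a larger $c$. This gives $\iota\eta'-r\in\cK$, so $\iota(\eta-\eta')\in\cK$. By \eqref{star}, applied with $\eps-d/8$, the field $\eta-\eta'$ is a section of $\cH$.

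\emph{Step 2.} Patch these fields by a partition of unity whose derivatives of each order are bounded by a power of $1/d$. We get a smooth field $\eta'$ on $V(\eps-d/4)$ such that $\eta-\eta'$ is a smooth combination of the $\eta_i$, and $|\eta'|_k\le d^{-c(k)}|e|$ for all $k$. Since $\db(\eta-\eta')=-\db\eta'$, Lemma \ref{B}(2) gives holomorphic functions $a_i$ on $V(\eps-d/2)$ with $|a_i|\le d^{-c}|(\xi,\eta)|$ and $|\eta-\sum a_i\eta_i|\le d^{-c}|e|$.

\emph{Step 3.} The field $\xi'=\xi-\sum(a_i\circ f)\xi_i$ satisfies $|df(\xi')|\le d^{-c}|e|$. Apply Lemma \ref{B}(2) to $df$, written as a matrix by means of global generators of the tangent bundle. It gives $\xi''$ with $df(\xi'')=df(\xi')$ and $|\xi''|\le d^{-c}|e|$. Applying it once more, we write $\xi'-\xi''=\sum b_j\zeta_j$ with $|b_j|\le d^{-c}|(\xi,\eta)|$. Finally, average $(a_i,b_j)$ with its conjugate.
\end{proof}

\subsection{Newton's method on thin tubes}
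Fix a $C^\infty$ equivalence $(\sigma,\tau)$ from $f$ to a $C^\omega$ map $g$. Let $\tilde h$ be an almost holomorphic extension of it. That is, $\tilde h$ is a smooth extension to the complexifications which commutes with conjugation, and $\db\tilde h$ vanishes to infinite order on the real points.

A \emph{pair} on $D(\eps)$ consists of real holomorphic maps $h_M\colon U(\eps)\to M_\C$ and $h_N\colon V(\eps)\to N_\C$. Its \emph{error} is $e(h)=g\circ h_M-h_N\circ f$, and it is a \emph{solution} if $e(h)=0$. Differences are taken in $\C^p$ and $\C^q$, and $\|\cdot\|$ is the $C^1$ norm. Fix $\kappa>0$ so small that $dh$ and its inverse are uniformly bounded whenever $\|h-\tilde h\|\le\kappa$. We write $O(\eps^\infty)$ for a quantity which is $O(\eps^k)$ for every $k$.

Apply Lemma \ref{B}(1) to $\db\tilde h$ on $D(Q^*,1,2\eps)$, subtract the result from $\tilde h$, average with the conjugate, and retract to $M_\C$ and $N_\C$. We get pairs $h^*_\eps$ on $D(Q^*,1,\eps)$ with
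\begin{equation}\label{smoothing}
|h_\eps^*-\tilde h|_k=O(\eps^\infty)\ \text{ for all }k,\qquad|e(h^*_\eps)|=O(\eps^\infty).
\end{equation}
The second estimate holds because the error of $\tilde h$ vanishes to infinite order on $M$.

For a small coefficient $a$, define the pair $E(a)$ by the time-one flows
\[
E(a)_N(w)=\exp\Bigl(\sum t_i\eta_i\Bigr)(w),\qquad
E(a)_M(z)=\exp\Bigl(\sum t_i\xi_i+\sum t'_j\zeta_j\Bigr)(z),
\]
in which we substitute afterwards $t_i=a_i(w)$, respectively $t_i=a_i(f(z))$ and $t'_j=b_j(z)$. This pair \emph{commutes with $f$}, that is, $f\circ E(a)_M=E(a)_N\circ f$.

\begin{lemma}\label{newton}
Let $h$ be a solution on $D(\eps)$ with $\|h-\tilde h\|\le\kappa$.
\begin{enumerate}
\item If $a$ is a coefficient on $D(\eps)$ with $|a|\le d^c$, then $h\circ E(a)$ is a solution on $D(\eps-d)$, and there
$\|h\circ E(a)-h-dh\,\bv(a)\|\le d^{-c}|a|^2$.
\item Let $h'$ be a pair on $D(\eps)$ with $\delta=\|h'-h\|\le\kappa$. There is a coefficient $a$ on $D(\eps-d)$ with
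\[
|a|\le d^{-c}\delta,\qquad\|h'-h-dh\,\bv(a)\|\le d^{-c}\bigl(\delta^2+|e(h')|\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E(a)=\id+\bv(a)+O(|a|^2)$, part (1) follows from Taylor's formula and Cauchy's inequalities.

For (2), project $h'-h$ to the tangent space at $h$, using the holomorphic extension of the orthogonal projection, and apply $dh^{-1}$. This gives real holomorphic fields $(\xi,\eta)=O(\delta)$ with $h'-h=dh\,(\xi,\eta)+O(\delta^2)$. Differentiating $g\circ h_M=h_N\circ f$, we find
\[
e(h')=(dh_N\circ f)\bigl(df(\xi)-\eta\circ f\bigr)+O(\delta^2).
\]
Now apply Lemma \ref{linear} and Cauchy's inequalities.
\end{proof}

An \emph{approximating family for $(Q,\lambda)$} consists of solutions $h_\eps$ on $D(Q,\lambda,\eps)$, for all small $\eps$, with $\|h_\eps-\tilde h\|=O(\eps^\infty)$. Let $D_\R$ be the disjoint union of $N\cap Q$ and $M\cap f^{-1}(Q)\cap\{J\le\lambda\}$. By \eqref{smoothing} and Cauchy's inequalities for $h_\eps-h_\eps^*$, such a family converges to $(\sigma,\tau)$ on $D_\R$ with all derivatives.

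\begin{lemma}\label{family}
There is an approximating family for $(Q^*,\lambda)$, for some $\lambda>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: small boxes.} Let $h$ be a solution on $D(\eps)$ and put $\delta=\|h-\tilde h\|$. Apply Lemma \ref{newton}(2) with $h'=h_\eps^*$ and $d=\eps/4$, and then part (1). We obtain $c_1$ and a function $\omega(\eps)=O(\eps^\infty)$, both independent of $Q$ and $\lambda$, with the following property. If $\delta\le\eps^{c_1}$, there is a solution on $D(\eps/2)$ whose distance from $\tilde h$ is at most
\begin{equation}\label{rec}
\eps^{-c_1}\delta^2+\omega(\eps).
\end{equation}

Let $y\in N\cap Q^*$. The function $|\Im z|+|f(z)-y|+|J(z)|$ vanishes exactly on $S(y)$. By the \L ojasiewicz inequality, $D(\{y\},0,2\eps_0)$ lies within distance $\eps_0^{\theta'}$ of $S(y)\sqcup\{y\}$, for some $\theta'>0$ and all small $\eps_0$. Lemma \ref{artin}, with $k$ large, thus gives a solution on this set at distance $\delta_0\le\eps_0^{c_1+1}$ from $\tilde h$.

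Fix such a small $\eps_0$. Put $\lambda=\eps_0$, and let $Q$ be the intersection of $Q^*$ with the cube of center $y$ and side $2\eps_0$. Then $D(Q,\lambda,\eps_0)\subset D(\{y\},0,2\eps_0)$. By induction, \eqref{rec} gives solutions on $D(Q,\lambda,\eps_l)$, where $\eps_l=2^{-l}\eps_0$, whose distances $\delta_l$ from $\tilde h$ satisfy
\[
\delta_l\le\eps_l^{c_1+1},\qquad\delta_{l+1}\le\eps_l\delta_l+\omega(\eps_l).
\]
Hence $\delta_l=O(\eps_l^\infty)$. By restriction we have an approximating family for $(Q,\lambda)$.

\emph{Step 2: gluing.} Suppose that a hyperplane $w_i=\beta$ cuts a box $Q$ into a lower box $Q'$ and an upper box $Q''$, and that $(Q',\lambda)$ and $(Q'',\lambda)$ have approximating families. The corresponding domains satisfy $D'\cup D''=D$, and $D'\cap D''$ is the domain of $Q'\cap Q''$. Fix a small $\eps$, and now put
\[
\eps_l=(1+2^{-l})\eps/2,\qquad d_l=(\eps_l-\eps_{l+1})/3 .
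\]
Let $h'$ and $h''$ be solutions on $D'(\eps_l)$ and $D''(\eps_l)$, within $\kappa$ of $\tilde h$, and at distance $\delta_l$ from each other on the intersection. Lemma \ref{newton}(2) gives a coefficient $a$ on the intersection with $h''-h'=dh'\,\bv(a)+O(d_l^{-c}\delta_l^2)$.

Let $\chi$ be a cut-off function of $(\Re w_i-\beta)/\eps$, equal to $0$ below $-1/4$ and to $1$ above $1/4$. In the source we compose it with $f$. Solve $\db b=a\,\db\chi$ on $D$ by Lemma \ref{B}(1). Then $a'=\chi a-b$ and $a''=(\chi-1)a-b$ are holomorphic on $D'(\eps_l-2d_l)$ and $D''(\eps_l-2d_l)$. After averaging with the conjugates, they are coefficients of size at most $d_l^{-c}\delta_l$, with $a'-a''=a$.

Replace $h'$ by $h'\circ E(a')$ and $h''$ by $h''\circ E(a'')$. For a fixed large $c$, this is allowed if $x_l:=d_l^{-c}\delta_l\le1$, and it changes each solution by at most $x_l$. The linear terms cancel in the new difference, so $\delta_{l+1}\le d_l^{-c}\delta_l^2$. In other words, $x_{l+1}\le2^cx_l^2$.

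Starting from the given families we have $x_0=O(\eps^\infty)$. So the process continues indefinitely, and $\sum x_l=O(\eps^\infty)$. The two limits agree on the intersection and define a solution on $D(\eps/2)$. This gives an approximating family for $(Q,\lambda)$.

\emph{Step 3.} Approximating families restrict to smaller $Q$ and $\lambda$, and they exist trivially if $Q\cap N=\emptyset$. By Step 1 and compactness, all cells of a fine grid on $Q^*$ have one, with a common $\lambda>0$. Glue them by Step 2, one coordinate direction at a time.
\end{proof}

\begin{lemma}\label{isotopy}
Let $(h_\eps)$ and $(h'_\eps)$ be approximating families for $(Q,\lambda)$. For small $\eps$ and every integer $i\ge0$, there is a family of pairs $\phi_t$, analytic near $D_\R\times[-2,2]$ and commuting with $f$, such that
\[
\phi_0=\id,\qquad h'_{2^{-i}\eps}=h_\eps\circ\phi_1 .
\]
As $\eps\to0$, it tends to the identity on $D_\R\times[-2,2]$ with all derivatives, uniformly in $i$.
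\end{lemma}

\begin{proof}
For $i=0$, run the iteration of Step 2 above on the single domain $D$, starting from $h_\eps$ and $h'_\eps$ and taking $a'=a$, $a''=0$. It gives coefficients $a^0,a^1,\dots$ with $h'_\eps=h_\eps\circ E(a^0)\circ E(a^1)\circ\cdots$. For complex $|t|<3$, the map $E(ta^l)$ sends $D(\eps_{l+1})$ into $D(\eps_l)$. Its $C^1$ distance from the identity is at most $x_l$, if $c$ was chosen large. Hence
\[
\phi_t=E(ta^0)\circ E(ta^1)\circ\cdots
\]
converges on $D(\eps/2)$, is holomorphic also in $t$, and satisfies $\|\phi_t-\id\|=O(\eps^\infty)$.

For general $i$, compose this on the right with the families joining $h'_{2^{1-l}\eps}$ to $h'_{2^{-l}\eps}$, for $l=1,\dots,i$. The $l$-th partial composition is defined on $D(2^{-l-1}\eps)$ and has uniformly bounded first derivatives. It differs from the preceding one by $O((2^{-l}\eps)^\infty)$. Apply Cauchy's inequalities to these differences and sum over $l$.
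\end{proof}

\subsection{Sufficiency of coherence}\label{suff}
We prove (1) $\Rightarrow$ (2). In the first two steps we obtain an analytic equivalence on all of $N$ and near $\Sigma$. In the third we extend it to $M$.

\emph{Step 1.} For $j\ge0$, apply Lemma \ref{family} to $Q_j=[-j-3,j+3]^q$, with $\theta_j$ and $\lambda_j$ decreasing in $j$. The $j$-th family then restricts to an approximating family for $(Q_{j-1},\lambda_j)$. Let $r$ denote the Euclidean norm on $N$, and also its composition with $f$. Choose a neighborhood $W$ of $\Sigma$ in $M$ such that $J<\lambda_j/2$ on $W\cap\{j-1<r<j+2\}$ for all $j$. We shall shrink $W$ finitely many times. These smaller neighborhoods are fixed now, before any approximation is chosen.

Let $h_j$ be the member of the $j$-th family with parameter $\eps_j$, where the $\eps_j$ are rapidly decreasing powers of $1/2$. Then $h_j$ is as close to $(\sigma,\tau)$ as we wish. By Lemma \ref{isotopy}, $h_j=h_{j-1}\circ\phi_{j,1}$ for $j\ge1$, with $\phi_{j,t}$ as close to the identity as we wish. Put $\phi_{0,t}=\id$.

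Take a smooth function $\chi\colon\R\to[0,1]$, equal to $1$ below $1/3$ and to $0$ above $2/3$. On the shells $\{j-1/4<r<j+5/4\}$ of $W$ and of $N$, define
\[
u_{j,t}(x)=\phi_{j,\,t\chi(r(x)-j)}(x),\qquad t\in I=(-2,2).
\]
These are smooth embeddings, close to the identity and commuting with $f$. Only consecutive images overlap, and on the overlap $u_{j-1,t}^{-1}\circ u_{j,t}=\phi_{j,t}$.

We can therefore define new analytic structures on $W\times I$ (with $W$ shrunk) and on $N\times I$, by declaring the maps $(x,t)\mapsto(u_{j,t}(x),t)$ to be analytic parametrizations. The smooth structures are unchanged. The function $t$ and the map $F=f\times\id$ are analytic, and $F$ reads as $f\times\id$ in these parametrizations. The slice $t=0$ has the original structure. On the slice $t=1$, the pairs $h_j\circ u_{j,1}^{-1}$ fit together into an analytic pair $h'$, close to $(\sigma,\tau)$, with $g\circ h'_M=h'_N\circ f$.

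\emph{Step 2.} In each parametrization, $\cL_F$ is generated by $\cL_f$ and the coordinate field in the $t$-direction, by flat base change. So $\cL_F$ is coherent. The product vector field $\partial_t$ on $N\times I$ is in general only smooth for the new structure, but it has the smooth lift $\partial_t$. Each stalk of $\cL_F$ is the kernel of a map of finite modules, and completion is exact. Hence $\partial_t$ belongs formally to $\cL_F$ at every point. By Theorem \ref{malg} it is a section of $\cE\cL_F$.

Approximate it by a section $H$ of $\cL_F$, as in Theorem \ref{togn}. Lifting the local generators and using a partition of unity, we see that $H$ has a smooth lift $\Xi_1$ close to $\partial_t$, after shrinking $W$. By Theorem B it also has an analytic lift $\Xi_0$. By flatness, $\Xi_1-\Xi_0$ is a section of $\cE\ker dF$. Theorem \ref{togn} then gives an analytic lift $\Xi$ of $H$ close to $\partial_t$.

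Divide $H$ by the function $H(t)$ and $\Xi$ by $H(t)\circ F$, and integrate from $t=0$ to $t=1$. As the fields are close to $\partial_t$, the flows exist on $N$ and on a smaller $W$. They commute with $f$ and are close to the identity. Composing with $h'$, we obtain an analytic diffeomorphism $\tau_1$ of $N$ and an analytic map $\sigma_1\colon W\to M$. They are arbitrarily close to $\tau$ and $\sigma$, and $g\circ\sigma_1=\tau_1\circ f$. If $m<n$, then $W=M$ and the proof is complete.

\emph{Step 3.} Let $m\ge n$. We use a global form of Tougeron's argument. Put $J_g=\det(dg\,dg^*)$ and $R=dg^*\operatorname{adj}(dg\,dg^*)$, so that $dg\,R=J_g\cdot\id$. By Taylor's formula,
\[
g\bigl(\exp_x(J_gRv)\bigr)=\exp_{g(x)}\bigl(J_g^2\,(v+O(|v|^2))\bigr)\qquad(v\in T_{g(x)}N),
\]
with an analytic remainder. The inverse function theorem gives an analytic map $\Psi$, defined near the zero section of $g^*TN$, such that
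\[
\Psi(x,0)=x,\qquad g(\Psi(x,v))=\exp_{g(x)}\bigl(J_g(x)^2v\bigr).
\]
For a map $s\colon M\to M$ close to $\sigma$, put
\[
v(s)=\exp_{g\circ s}^{-1}(\tau_1\circ f)\big/(J_g\circ s)^2 .
\]
The denominator vanishes on a nowhere dense set, because $\Sigma$ is nowhere dense.

Using a fixed cut-off function, take a smooth map $s_1$, close to $\sigma$, which equals $\sigma_1$ on a fixed neighborhood $W_1$ of $\Sigma$. The zeros of $J_g\circ s_1$ lie in $W_1$, where $v(s_1)=0$. So $v(s_1)$ is smooth and small. Let $\mathcal I$ be the coherent ideal sheaf generated by $(J_g\circ s_1)^2$ on $W_1$, and by $1$ away from these zeros. By Theorem B there is an analytic map $M\to\R^p$ congruent to $s_1$ modulo $\mathcal I$. Apply Theorem \ref{togn} to the difference and retract to $M$, as in \cite[\S3.1]{BKOST}. We get an analytic map $s\colon M\to M$ with
\[
s-s_1=(J_g\circ s_1)^2u,
\]
where $u$ is smooth and arbitrarily small. Then $(J_g\circ s)/(J_g\circ s_1)$ is smooth and close to $1$, and $v(s)$ is smooth and close to $v(s_1)$. A smooth quotient of analytic functions is analytic, by faithful flatness. Thus $\sigma_2=\Psi(s,v(s))$ is analytic. It is close to $\sigma$, hence a diffeomorphism, and $g\circ\sigma_2=\tau_1\circ f$. \qed

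\subsection{Necessity of coherence}\label{nec}
Suppose that $\cL_f$ is not coherent on any neighborhood of $y_0$. We work in a local model at $y_0$, and fix a smaller concentric ball $Y_1\Subset Y_0$.

\emph{Step 1: choice of a point.} Let $\gamma$ be the arc of Lemma \ref{mu}(2). After replacing $t$ by a power, the points of $\Sigma_0\cap f^{-1}(\gamma(t))$ are given, for small complex $t$, by finitely many holomorphic functions $z_i(t)$ with $z_i(0)\in S(y_0)$. Choose a small $t_1>0$ such that $\gamma$ maps $[0,t_1]$ injectively into $Y_1$ and $\gamma'(t_1)\ne0$. Avoiding countably many values, we may also assume that for all $i$ and $k$ the dimension of $\cT/\fm^k\cT$ at $z_i(t)$ is constant for $t$ near $t_1$.

Put $y=\gamma(t_1)$. Since $\mu(y)>0$, some $\eta\in\cL_{f,y}$ does not lift at $z(t_1)$, where $z$ is one of the $z_i$. By Krull's theorem there is $k\ge1$ such that $\eta\circ f$ is nonzero in $\cT/\fm^k\cT$ at that point.

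For a $(k-1)$-jet $v$ of a vector field at $\gamma(t)$, let $\ell_t(v)$ be the distance from the $(k-1)$-jet of $v\circ f$ at $z(t)$ to the subspace of jets of elements of $df(\Theta)$. This is a definable family of seminorms. The subspace is a module of constant dimension. Hence, for $t$ near $t_1$ and for jets $\varphi$ of functions,
\begin{equation}\label{ell}
\ell_t(v)\le C|v|,\qquad\ell_t(\varphi v)\le C|\varphi|\,\ell_t(v),\qquad\ell_t(\eta)\ge1/C .
\end{equation}

\emph{Step 2: new analytic structures.} By Theorem B, $\eta$ has an analytic lift $\xi$ over a neighborhood of $y$. For $1\le s\le2$ put $\varphi_s(w)=\exp(-|w-y|^{-s})$, and define by means of the flows
\[
\psi_s(w)=\exp(t\eta)(w)\big|_{t=\varphi_s(w)},\qquad
\tilde\psi_s(x)=\exp(t\xi)(x)\big|_{t=\varphi_s(f(x))} .
\]
These are smooth diffeomorphisms near $y$ and near the compact fiber $f^{-1}(y)$. They are infinitely tangent to the identity on these sets and analytic off them, and $f\circ\tilde\psi_s=\psi_s\circ f$.

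Let $N_s$ be the smooth manifold $N$, with the original analytic structure off $y$ and its pull-back by $\psi_s$ near $y$. Define $M_s$ in the same way with $\tilde\psi_s$. Then $f\colon M_s\to N_s$ is analytic. By the theorems of Whitney and Grauert, there are analytic diffeomorphisms $M\to M_s$ and $N\to N_s$ arbitrarily close to the identity. They transform $f$ into an analytic map $f_s\colon M\to N$, which is $C^\infty$ equivalent to $f$ and lies in any prescribed neighborhood of $f$.

It suffices to show that each $C^\omega$ class contains $f_s$ for only countably many $s$. Suppose not. The smooth self-equivalences of $f$ form a second countable group, for the compact-open $C^1$-topology on maps and their inverses. Among uncountably many equivalences to one fixed structure, two are arbitrarily close. We thus find $s\ne s'$ and analytic diffeomorphisms
\[
\sigma\colon M_s\to M_{s'},\qquad\tau\colon N_s\to N_{s'},\qquad f\circ\sigma=\tau\circ f,
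\]
in any given symmetric neighborhood of the identity in this group.

If $\tau(y)\ne y$, the vectors $\tau(y)-y$ and $\tau^{-1}(y)-y$ are short and almost opposite. So $\tau(y)$ and $\tau^{-1}(y)$ do not both lie on $\gamma([0,t_1))$. Passing to the inverse if necessary, we may assume that
\[
\tau^{-1}(y)\notin\gamma([0,t_1)),\qquad\text{and that }s<s'\text{ if }\tau(y)=y .
\]
We may also assume $\tau\gamma([0,t_1])\subset Y_1$ and $\sigma(z(0))\in X_0$. Then $\tau$ is analytic for the original structure near $\gamma([0,t_1))$, and so is $\sigma$ near $z(0)$.

\emph{Step 3: analytic continuation.} Let $\Gamma_t$ be the set of invertible real $k$-jets $\beta$ at $\gamma(t)$, with value in $Y_1$, for which
\begin{equation}\label{Gamma}
\beta\circ f\equiv f\circ\varsigma\mod\fm_{z(t)}^{k+1}
\end{equation}
for some invertible complex $k$-jet $\varsigma$ at $z(t)$ with value in $\Sigma_0$. This family is definable. We claim that $j^k\tau(\gamma(t))\in\Gamma_t$ for all but countably many $t\in[0,t_1)$.

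Take a connected complex neighborhood $\Delta$ of $[0,t_1)$ on which $z(t)$ and $j^k\tau(\gamma(t))$ are holomorphic and $\tau\gamma(t)\in Y_1$. The analytic set
\[
\{(t,z')\in\Delta\times\Sigma_0:f(z')=\tau\gamma(t)\}
\]
is finite and proper over $\Delta$. Its irreducible component $Z$ containing the germ $(t,\sigma(z(t)))$ at $t=0$ is a curve mapping onto $\Delta$. Consider the holomorphic map
\[
Z\ni(t,z')\longmapsto\bigl(j^k(\tau\circ f)(z(t)),\ j^kf(z')\bigr),
\]
where the source points are translated to $0$. The right equivalent pairs of jets form a constructible set, by Chevalley's theorem. This set contains the image of an open piece of $Z$. It therefore contains a Zariski open dense subset of the Zariski closure of the whole image, which is irreducible. So it contains the images of all points of $Z$ outside a discrete set. This proves the claim.

\emph{Step 4: tangent directions to $\Gamma_t$.} Fix $t$, and consider a definable arc of jets $\beta$ in $\Gamma_t$. We can choose $\varsigma$ definably along it, hence piecewise $C^1$. Differentiate \eqref{Gamma} along the arc, and also with respect to $z$. Combining the results, we get
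\[
(d\beta^{-1}\dot\beta)\circ f\equiv df\,(d\varsigma^{-1}\dot\varsigma)\mod\fm_{z(t)}^k ,
\]
where $d\beta^{-1}$ and $d\varsigma^{-1}$ are the inverse Jacobian matrices. Thus $\ell_t(d\beta^{-1}\dot\beta)=0$.

Put $\alpha=\psi_{s'}\circ\tau\circ\psi_s^{-1}$ if $\tau(y)=y$, and $\alpha=\tau\circ\psi_s^{-1}$ otherwise. This germ at $y$ is analytic for the original structure. For small $u=t_1-t>0$, put $\alpha_t=j^k\alpha(\gamma(t))$ and
\[
q_t(\beta)=\ell_t\bigl(d\alpha^{-1}(\beta-\alpha_t)\bigr)\big/|\beta-\alpha_t|\qquad(\beta\in\Gamma_t,\ \beta\ne\alpha_t).
\]
Along a definable arc ending at $\alpha_t$, secant lines and tangent lines have the same limit. By curve selection and the preceding paragraph, $q_t(\beta)\to0$ whenever $\beta\to\alpha_t$ in $\Gamma_t$.

Let $L$ be an integer. The largest radius $\le1$ within which $q_t\le u^L$ is a positive definable function of $t$. So there is $L'$ such that, for small $u$,
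\begin{equation}\label{cone}
\beta\in\Gamma_t,\quad0<|\beta-\alpha_t|<u^{L'}\quad\Longrightarrow\quad q_t(\beta)\le u^L .
\end{equation}

\emph{Step 5: the contradiction.} Put $a=\varphi_s(\gamma(t))$. Since $|\gamma(t)-y|$ is comparable to $u$, we have $a=O(u^\infty)$. For some $c$, the $k$-jets of $\varphi_s$ and $1/\varphi_s$ at $\gamma(t)$ have norms at most $u^{-c}a$ and $u^{-c}/a$. If $\tau(y)=y$, then $s'>s$, so the $k$-jet of $\psi_{s'}^{-1}-\id$ is $O(a^2)$ at points whose distance from $y$ is comparable to $u$. In either case, $\beta_t=j^k\tau(\gamma(t))$ satisfies
\[
\beta_t-\alpha_t=j^k(\varphi_s\,d\alpha\,\eta)(\gamma(t))+O(a^{3/2}).
\]
Writing $\eta=(1/\varphi_s)(\varphi_s\eta)$ in \eqref{ell}, and increasing $c$, we obtain for small $u$
\[
|\beta_t-\alpha_t|\le u^{-c}a,\qquad\ell_t\bigl(d\alpha^{-1}(\beta_t-\alpha_t)\bigr)\ge u^ca .
\]
By Step 3, $\beta_t\in\Gamma_t$ for a sequence $t\to t_1$. Along it, $0<|\beta_t-\alpha_t|=O(u^\infty)$ and $q_t(\beta_t)\ge u^{2c}$. This contradicts \eqref{cone} for $L>2c$, and Theorem \ref{main} is proved. \qed

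\subsection{Remark on $C^\omega$ stability}
A $C^\infty$ stable map is of finite singularity type, and its smooth class is a neighborhood of it. For a proper analytic map of this kind, Theorem \ref{main} says that $C^\omega$ stability is equivalent to the coherence of $\cL_f$. Corollary \ref{cor}(2) recovers the main theorem of \cite{BKOST}. The first example of \S\ref{lift} shows that $C^\infty$ stability implies $C^\omega$ stability for proper maps when $n\le2$ or $n\ge2m$.

Finite singularity type was used both for the coherence of $\cM$ and for Lemma \ref{artin}. The latter fails for general analytic germs \cite{Shiota10}, and we make no claim outside this class.

\end{document}
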